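\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\H{\mathcal H_q}
\def\L{\mathcal L}
\def\P{\mathbf P}
\def\T{\mathbf T}
\def\U{U_q(\mathfrak{sl}_2)}
\def\W{\mathfrak W_q}
\def\sL{\mathsf L}
\def\sR{\mathsf R}
\def\sJ{\mathsf J}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\fv}[1]{\langle #1\rangle_s}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Grassmann graphs through a finite Fourier transform]{Grassmann graphs and the Clebsch--Gordan coefficients of $\U$ through a finite Fourier transform}
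\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_0$ be a subspace of a finite vector space $\Omega$. Huang linked the Clebsch--Gordan coefficients of $\U$ to the Terwilliger algebras of Grassmann graphs by letting the universal $q$-Hahn algebra act on the span of the subspaces of $\Omega$. We give a short proof of this result, including the decompositions, multiplicities, isomorphism classes and dimension formulas. A Fourier transform over the abelian group $\Hom(\Omega/x_0,x_0)$ splits the span into pieces indexed by the linear maps $s:x_0\to\Omega/x_0$. The piece indexed by $s$ is the tensor product of the subspace lattice modules of the cokernel and the kernel of $s$, so the Clebsch--Gordan theory applies to it directly.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We use the following notation. Algebras are associative, unital and over $\C$, and $\N=\{0,1,2,\ldots\}$. The parameter $q\in\C$ is neither zero nor a root of unity. We put
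$$
\kappa=q-q^{-1},\qquad [X,Y]_q=qXY-q^{-1}YX,\qquad [n]_q=\frac{q^n-q^{-n}}{\kappa},\qquad \qb{n}{i}=\prod_{\ell=1}^{i}\frac{[n-\ell+1]_q}{[\ell]_q}.
$$
The subspaces of a vector space $V$ form a lattice $\L(V)$ with covering relation $\lessdot$, and those of dimension $k$ form the set $\L_k(V)$. We write $\C^S$ for the complex vector space with basis $S$, and $m\cdot M$ for a direct sum of $m$ copies of $M$.

Terwilliger \cite{Ter} attached an algebra to each point of an association scheme. For Johnson graphs, Huang \cite{HuangJ} obtained this algebra from the algebra that governs the Clebsch--Gordan coefficients of $U(\mathfrak{sl}_2)$. In \cite{Huang} he proved the $q$-analog, which concerns Grassmann graphs. Our purpose is to give a simpler proof of the latter result. Two algebras are involved.

\begin{defn}
The algebra $\U$ has generators $E,F,K^{\pm1}$ and relations
$$
KK^{-1}=K^{-1}K=1,\quad KE=q^2EK,\quad KF=q^{-2}FK,\quad \kappa(EF-FE)=K-K^{-1}.
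$$
Its Casimir element is the central element $\Lambda=\kappa^2EF+q^{-1}K+qK^{-1}$. Its comultiplication is the homomorphism $\Delta:\U\to\U\otimes\U$ with
$$
\Delta(E)=E\otimes1+K^{-1}\otimes E,\qquad \Delta(F)=F\otimes K+1\otimes F,\qquad \Delta(K)=K\otimes K.
$$
\end{defn}

\begin{defn}[\cite{HuangCG}]
The \emph{universal $q$-Hahn algebra} $\H$ has generators $A,B,C$, subject to the centrality of
\begin{equation}\label{abc}
\alpha=\frac{[B,C]_q}{\kappa}+(q+q^{-1})A,\qquad \beta=\frac{[C,A]_q}{\kappa},\qquad \gamma=\frac{[A,B]_q}{\kappa}+(q+q^{-1})C.
\end{equation}
\end{defn}

The Clebsch--Gordan coefficients relate eigenbases of $1\otimes K^{-1}$ to eigenbases of $\Delta(\Lambda)$. The following known theorem describes this pair of elements. We check it in the appendix for the present choice of $\Delta$.

\begin{thm}[Theorem 2.9, \cite{HuangCG}]\label{thm:natural}
There is a homomorphism $\natural:\H\to\U\otimes\U$ with
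$$
\natural(A)=1\otimes K^{-1},\qquad \natural(B)=\Delta(\Lambda),\qquad \natural(C)=K^{-1}\otimes1-q\kappa^2E\otimes FK^{-1}.
$$
It satisfies $\natural(\beta)=\Delta(K^{-1})$, $\natural(\alpha)=1\otimes\Lambda+(\Lambda\otimes1)\natural(\beta)$ and $\natural(\gamma)=\Lambda\otimes1+(1\otimes\Lambda)\natural(\beta)$.
\end{thm}

Let $\Omega$ be a $D$-dimensional space over a finite field $\F$, let $q=\sqrt{|\F|}$, and fix $x_0\in\L_k(\Omega)$. The main result of \cite{Huang} occupies Sections 13--16 there and has three parts.
\begin{enumerate}
\item The maps $\Delta$ and $\natural$ lift to a covering $\W$ of $\U\otimes\U$. This covering acts on $\C^{\L(\Omega)}$, with an explicit decomposition into irreducible modules (Theorems \ref{thm:lift}, \ref{thm:W} and \ref{thm:Wdec} below).
\item The resulting $\H$-module $\C^{\L_k(\Omega)}$ has an explicit decomposition, which determines the image $\widetilde\T(x_0)$ of $\H$ (Theorem \ref{thm:H}).
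\item The Terwilliger algebra $\T(x_0)$ of the Grassmann graph lies in $\widetilde\T(x_0)$. Its irreducible modules, their multiplicities, and the dimensions of both algebras are explicit (Theorems \ref{thm:T}, \ref{thm:Tdec} and \ref{thm:dim}).
\end{enumerate}

The obstacle in \cite{Huang} is that the natural map
$$
\iota(x_0):\C^{\L(\Omega)}\to\C^{\L(\Omega/x_0)}\otimes\C^{\L(x_0)},\qquad x\mapsto (x+x_0)/x_0\otimes(x\cap x_0),
$$
is in general not injective, unlike its analog for subsets. We show that $\iota(x_0)$ is the component $s=0$ of an isomorphism
\begin{equation}\label{key}
\C^{\L(\Omega)}\;\cong\bigoplus_{s\in\Hom(x_0,\Omega/x_0)}\C^{\L(\coker s)}\otimes\C^{\L(\ker s)}.
\end{equation}
The relations of $\W$, complete reducibility and the multiplicities are then inherited from the right-hand side. This replaces the verification of commutation relations by counting and the spectrum of the bilinear forms graphs. A direct comparison of modules (Lemma \ref{lem:compare}) replaces the abstract classifications of $\W$-modules and $\H$-modules in \cite[Sections 6--9]{Huang}, which we neither use nor reprove. Beyond linear algebra, we rely only on characters of finite abelian groups, the density theorem, and the textbook description of finite-dimensional $\U$-modules.

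The coordinates and the four incidence operators of Section \ref{s:Fourier} are due to Dunkl \cite{Dunkl}, who decomposed $\C^{\L(\Omega)}$ under the stabilizer of $x_0$ and found the multiplicities. Watanabe \cite{Wat} obtained the relations among these operators and their irreducible modules. Liang, Ito and Watanabe \cite{LIW} treated $\T(x_0)$ through the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$. The idea of diagonalizing an abelian unipotent group is also known. Srinivasan \cite{Sri} used it when $x_0$ is a hyperplane, and \eqref{key} generalizes his linear version of the Goldman--Rota identity. Tanaka and Wang \cite[Section 3]{TW} developed the hyperplane case further, and the stabilizer argument in Lemma \ref{lem:action} appears there in that setting. Bernard, Cramp\'e and Vinet \cite{BCV} used the same idea to reduce symplectic dual polar graphs to subspace lattices of kernels of symmetric matrices. What we add is the tensor product form \eqref{key} for arbitrary $x_0$ and the short route from it to (i)--(iii).

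Section \ref{s:W} obtains the two lifts by rescaling, and Section \ref{s:U} recalls the $\U$-module of a subspace lattice. Sections \ref{s:Fourier} and \ref{s:Wmod} establish \eqref{key} and part (i). Sections \ref{s:H} and \ref{s:T} prove parts (ii) and (iii).

\section{The algebra $\W$ as a rescaling of $\U\otimes\U$}\label{s:W}

\begin{defn}[Section 2, \cite{Huang}]
The algebra $\W$ is generated by an invertible central element $I$ and elements $E_\nu,F_\nu,K_\nu^{\pm1}$ for $\nu=1,2$. Generators with different subscripts commute, $K_\nu E_\nu=q^2E_\nu K_\nu$, $K_\nu F_\nu=q^{-2}F_\nu K_\nu$, and
\begin{equation}\label{Wrel}
\kappa(E_1F_1-F_1E_1)=K_1-IK_1^{-1},\qquad \kappa(E_2F_2-F_2E_2)=IK_2-K_2^{-1}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:scale}
Let $\lambda$ be an invertible central element of an algebra $\mathcal R$. The equations
\begin{equation}\label{scale}
\begin{aligned}
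E_1&=E\otimes1,&\quad F_1&=\lambda(F\otimes1),&\quad K_1&=\lambda(K\otimes1),\\
E_2&=\lambda(1\otimes E),& F_2&=1\otimes F,& K_2&=\lambda^{-1}(1\otimes K),
\end{aligned}
\end{equation}
read in $\mathcal R$, give a bijection between the homomorphisms $\U\otimes\U\to\mathcal R$ and the homomorphisms $\W\to\mathcal R$ that send $I$ to $\lambda^2$.
\end{lem}
\begin{proof}
Each relation in \eqref{Wrel} becomes $\lambda$ times the last relation of $\U$ in one tensor factor. Rescaling does not affect the other relations.
\end{proof}

The case $\lambda=1$ gives a surjection $\flat:\W\to\U\otimes\U$. For a nonzero $\lambda\in\C$, the lemma turns a $\U\otimes\U$-module $M$ into a $\W$-module, which we call $M^\lambda$. This is a variant of the twisting in \cite[Section 6]{Huang}.

\begin{thm}\label{thm:lift}
There are homomorphisms $\widetilde\Delta:\U\to\W$ and $\widetilde\natural:\H\to\W$ with
\begin{align*}
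\widetilde\Delta(E)&=E_1+K_1^{-1}E_2,& \widetilde\Delta(F)&=F_1K_2+F_2,& \widetilde\Delta(K)&=K_1K_2,\\
\widetilde\natural(A)&=K_2^{-1},& \widetilde\natural(B)&=\widetilde\Delta(\Lambda),& \widetilde\natural(C)&=IK_1^{-1}-q\kappa^2E_1F_2K_2^{-1}.
\end{align*}
They satisfy $\flat\circ\widetilde\Delta=\Delta$ and $\flat\circ\widetilde\natural=\natural$.
\end{thm}
\begin{proof}
Adjoin to $\W$ a central square root $\lambda$ of $I$, and apply Lemma \ref{lem:scale} to the inclusion of $\W$ in $\W[\lambda]/(\lambda^2-I)=\W\oplus\W\lambda$. Under \eqref{scale} the six proposed images become
\begin{equation}\label{images}
\Delta(E),\quad\Delta(F),\quad\Delta(K),\qquad \lambda\,\natural(A),\quad\natural(B),\quad\lambda\,\natural(C).
\end{equation}
Multiplying $A$ and $C$ by $\lambda$ multiplies $\alpha,\beta,\gamma$ by $\lambda,\lambda^2,\lambda$. So all the required relations hold. The last assertion is \eqref{images} with $\lambda=1$.
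\end{proof}

We regard $\W$-modules as $\H$-modules through $\widetilde\natural$. Since $\widetilde\natural(\beta)=I(K_1K_2)^{-1}$, the eigenspaces of $K_1K_2$ are $\H$-submodules.

\section{The $\U$-module of a subspace lattice}\label{s:U}

For $n\in\N$, the irreducible $\U$-module $L_n$ has a basis $v_0,\ldots,v_n$ with
$$
Ev_a=[a]_q[n-a+1]_qv_{a-1},\qquad Fv_a=v_{a+1},\qquad Kv_a=q^{n-2a}v_a,
$$
where $v_{-1}=v_{n+1}=0$. On it $\Lambda$ acts as $q^{n+1}+q^{-n-1}$. A finite-dimensional $\U$-module whose $K$-eigenvalues are integer powers of $q$ is a direct sum of modules $L_n$ \cite[Theorems 2.6 and 2.9]{Jan}. The multiplicity of $L_n$ in it is therefore the multiplicity of the $K$-eigenvalue $q^n$ minus that of $q^{n+2}$.

From now on $q=\sqrt{|\F|}>1$. For $0\le i\le n/2$, the count $|\L_i(\F^n)|=q^{i(n-i)}\qb{n}{i}$ gives
$$
\rho_i(n):=|\L_i(\F^n)|-|\L_{i-1}(\F^n)|=q^{i(n-i+1)}\frac{[n-2i+1]_q}{[n-i+1]_q}\qb{n}{i}>0.
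$$
For an $n$-dimensional $\F$-space $V$, define operators on $\C^{\L(V)}$ by
$$
\sL x=\sum_{x'\lessdot x}x',\qquad \sR x=\sum_{x\lessdot x'}x'.
$$
The next lemma is classical.

\begin{lem}\label{lem:lattice}
For any nonzero $\mu\in\C$, the formulas
$$
E=\mu q^{-n}\sL,\qquad F=\mu^{-1}q\,\sR,\qquad Kx=q^{n-2\dim x}x
$$
define a $\U$-module $\C^{\L(V)}(\mu)$. It is isomorphic to $\bigoplus_{0\le i\le n/2}\rho_i(n)\cdot L_{n-2i}$.
\end{lem}
\begin{proof}
The relations for $KE$ and $KF$ are clear. Two distinct subspaces have a common upper cover exactly when they have a common lower cover, and both are then unique. Counting the upper and lower covers of a $d$-dimensional $x$ therefore gives
$$
(\sL\sR-\sR\sL)x=\frac{q^{2(n-d)}-q^{2d}}{q^2-1}\,x=q^{n-1}[n-2d]_q\,x,
$$
which is the remaining relation. The multiplicities are read off from $K$.
\end{proof}

\section{A Fourier basis for $\C^{\L(\Omega)}$}\label{s:Fourier}

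Let $x_0$ be any subspace of $\Omega$ and put $k=\dim x_0$. Choose a complement $x_1$ and identify it with $\Omega/x_0$. The \emph{type} of $x\in\L(\Omega)$ is the pair $(y,z)$, where $y$ is the projection of $x$ to $x_1$ and $z=x\cap x_0$. Then $x/z$ is the graph of a linear map $\tau:y\to x_0/z$. This matches the subspaces of type $(y,z)$ with the elements of $\Hom(y,x_0/z)$.

Since $\dim x=\dim y+\dim z$, passing to an upper or lower cover changes exactly one of $y,z$. Write $\sL=\sL_1+\sL_2$ and $\sR=\sR_1+\sR_2$, where subscript $1$ collects the terms in which $y$ changes. For $x$ of type $(y,z)$ also put
$$
\sJ x=(|y|+|x_0/z|-1)\,x+(q^2-1)\sum_{x'}x',
$$
where $x'$ runs over the subspaces of the same type with $x\cap x'\lessdot x$. In \cite{Huang} this operator is written $(q^2-1)D_3(x_0)+D_4(x_0)$.

The additive group $N=\Hom(x_1,x_0)$ acts on $\Omega$ by
$$
g_t(u+w)=u+t(u)+w\qquad(t\in N,\ u\in x_1,\ w\in x_0).
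$$
This action preserves types and inclusions, so it commutes with the five operators above. The map $\tau$ belonging to $g_t(y\oplus z)$ is the one induced by $t$. Hence the subspaces of type $(y,z)$ form a single orbit, with stabilizer
$$
N_{y,z}=\{t\in N\mid t(y)\subseteq z\}.
$$

\begin{defn}
Fix a nontrivial additive character $\psi$ of $\F$. The characters of $N$ are $\chi_s(t)=\psi(\tr(st))$, one for each $s\in\Hom(x_0,x_1)$. Put
$$
\pi_s=\frac1{|N|}\sum_{t\in N}\chi_s(-t)g_t,\qquad M_s=\pi_s\,\C^{\L(\Omega)},\qquad \fv{y,z}=\pi_s(y\oplus z).
$$
Thus $\pi_sg_t=\chi_s(t)\pi_s$ and $\C^{\L(\Omega)}=\bigoplus_sM_s$.
\end{defn}

\begin{lem}\label{lem:basis}
The following conditions are equivalent:
\begin{enumerate}
\item $\fv{y,z}\ne0$.
\item $\chi_s$ is trivial on $N_{y,z}$.
\item $\im s\subseteq y$ and $z\subseteq\ker s$.
\end{enumerate}
The nonzero vectors $\fv{y,z}$ form a basis of $M_s$.
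\end{lem}
\begin{proof}
Summing over cosets of $N_{y,z}$ shows that (i) and (ii) are equivalent. The group $N_{y,z}$ is generated by the maps $u\mapsto\xi(u)w$, where $\xi\in x_1^*$, $w\in x_0$, and either $\xi(y)=0$ or $w\in z$. On such a map $\chi_s$ takes the value $\psi(\xi(sw))$. As $\xi$ can be rescaled, (ii) says that $\xi(sw)=0$ for all these pairs, which is (iii). Finally, the vectors $\fv{y,z}$ span $M_s$ because $\pi_sg_t=\chi_s(t)\pi_s$, and they have disjoint supports.
\end{proof}

\begin{lem}\label{lem:action}
Let $s$ have rank $h$, and let $\fv{y,z}\ne0$. Then
\begin{align*}
\sL_1\fv{y,z}&=\sum_{y'\lessdot y}\fv{y',z},& \sL_2\fv{y,z}&=|y|\sum_{z'\lessdot z}\fv{y,z'},\\
\sR_1\fv{y,z}&=|x_0/z|\sum_{y\lessdot y'}\fv{y',z},& \sR_2\fv{y,z}&=\sum_{z\lessdot z'}\fv{y,z'},
\end{align*}
where $y'\in\L(x_1)$ and $z'\in\L(x_0)$. Moreover $\sJ\fv{y,z}=q^{-2h}\,|y|\,|x_0/z|\,\fv{y,z}$.
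\end{lem}
\begin{proof}
Each operator commutes with $\pi_s$, so we apply it to $y\oplus z$ and then project. Let $x'$ have type $(y',z')$ and map $\tau:y'\to x_0/z'$. Then
\begin{align*}
x'\subseteq y\oplus z&\iff y'\subseteq y,\quad z'\subseteq z,\quad \im\tau\subseteq z/z';\\
x'\supseteq y\oplus z&\iff y'\supseteq y,\quad z'\supseteq z,\quad \tau(y)=0.
\end{align*}
In both cases $\tau$ is induced by some $t\in N_{y,z}$: take $\im t\subseteq z$ in the first and $t(y)=0$ in the second. So $x'=g_t(y'\oplus z')$ with $\chi_s(t)=1$, and $\pi_sx'=\fv{y',z'}$. For given $(y',z')$, the number of choices of $\tau$ is $|\Hom(y',z/z')|$ in the first case and $|\Hom(y'/y,x_0/z')|$ in the second. For $\sL_1,\sL_2,\sR_1,\sR_2$ these numbers are $1$, $|y|$, $|x_0/z|$, $1$.

If $x'$ has type $(y,z)$, then $x'\cap(y\oplus z)=\ker\tau\oplus z$. So the sum in $\sJ(y\oplus z)$ runs over the maps $\tau$ of rank one. As $(\xi,w)$ runs over $y^*\times(x_0/z)$, the map $u\mapsto\xi(u)w$ equals each rank one map $q^2-1$ times and the zero map $|y|+|x_0/z|-1$ times. Viewing $s$ as a map $x_0/z\to y$, we find that $\sJ$ multiplies $\fv{y,z}$ by
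\[
\sum_{w}\sum_{\xi}\psi(\xi(sw))=|y|\,|(\ker s)/z|=q^{-2h}\,|y|\,|x_0/z|.\qedhere
\]
\end{proof}

\section{The $\W$-module $\C^{\L(\Omega)}$ and its decomposition}\label{s:Wmod}

For $x$ of type $(y,z)$ put $K_1x=q^{D-k-2\dim y}x$ and $K_2x=q^{k-2\dim z}x$. As in \cite[Section 13]{Huang}, set
\begin{gather*}
E_1=q^{k-D}\sL_1,\qquad F_1=q^{1-k}\sR_1K_2^{-1},\qquad E_2=q^{k-D}K_1\sL_2,\qquad F_2=q^{1-k}\sR_2,\\
I=q^{-D}K_1K_2^{-1}\sJ.
\end{gather*}

\begin{thm}\label{thm:W}
These operators make $\C^{\L(\Omega)}$ a $\W$-module with the following properties.
\begin{enumerate}
\item If $s$ has rank $h$, then $M_s$ is a submodule isomorphic to
$$
\bigl(\C^{\L(\coker s)}(q^{-h})\otimes\C^{\L(\ker s)}(q^k)\bigr)^{q^{-h}}.
$$
\item The pullback of $\C^{\L(\Omega)}$ along $\widetilde\Delta$ is the $\U$-module $\C^{\L(\Omega)}(q^k)$.
\item The map $\iota(x_0):\C^{\L(\Omega)}\to\C^{\L(\Omega/x_0)}(1)\otimes\C^{\L(x_0)}(q^k)$ intertwines each $X\in\W$ with $\flat(X)$, and hence each $X\in\U$ with $\Delta(X)$.
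\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:basis}, sending each nonzero $\fv{y,z}$ to $(y/\im s)\otimes z$ identifies $M_s$ with $\C^{\L(\coker s)}\otimes\C^{\L(\ker s)}$. On $\fv{y,z}$ we have $K_1=q^{D-k}/|y|$ and $K_2=q^{-k}|x_0/z|$. These cancel the factors $|y|$ and $|x_0/z|$ in Lemma \ref{lem:action}. Since $\dim\coker s=D-k-h$ and $\dim\ker s=k-h$, the operators act on $M_s$ as $I=q^{-2h}$ and
\begin{align*}
E_1&=q^{k-D}\,\sL\otimes1,& F_1&=q\,\sR\otimes1,& K_1&=q^{-h}\,K\otimes1,\\
E_2&=1\otimes\sL,& F_2&=q^{1-k}\,1\otimes\sR,& K_2&=q^{h}\,1\otimes K.
\end{align*}
By Lemma \ref{lem:lattice}, this is \eqref{scale} with $\lambda=q^{-h}$ for the tensor product in (i). So the relations of $\W$ hold on every $M_s$, and (i) is proved.

For (ii), we have $E_1+K_1^{-1}E_2=q^{k-D}\sL$, $F_1K_2+F_2=q^{1-k}\sR$ and $K_1K_2x=q^{D-2\dim x}x$. For (iii), $\pi_0$ sends every subspace of type $(y,z)$ to $\langle y,z\rangle_0$. Thus $\iota(x_0)$ is the projection onto $M_0$, where $\lambda=1$.
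\end{proof}

The number of maps $s:x_0\to x_1$ of rank $h$ is $N_h=|\L_h(\F^{D-k})|\prod_{\ell=0}^{h-1}(q^{2k}-q^{2\ell})$.

\begin{thm}\label{thm:Wdec}
As a $\W$-module,
$$
\C^{\L(\Omega)}\cong\bigoplus_{\substack{h,i,j\in\N\\ h+2i\le D-k,\ h+2j\le k}}m_{hij}(k)\cdot(L_{D-k-h-2i}\otimes L_{k-h-2j})^{q^{-h}},
$$
where
$$
m_{hij}(k)=N_h\,\rho_i(D-k-h)\,\rho_j(k-h)>0.
$$
The modules on the right are irreducible and pairwise non-isomorphic.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:lattice} to both factors in Theorem \ref{thm:W}(i) and sum over $s$. The action of $I$ determines $h$, and the modules $L_m\otimes L_n$ are irreducible and pairwise non-isomorphic over $\U\otimes\U$.
\end{proof}

To compare with \cite[Section 14]{Huang}, note that the basis $\lambda^av_a\otimes v_b$ identifies our $(L_m\otimes L_n)^\lambda$ with the module called $(L_m\otimes L_n)^{1,\lambda}$ there. Our product $m_{hij}(k)$ expands to the expression given there by means of $\qb{D-k}{h}\qb{D-k-h}{i}=\qb{h+i}{h}\qb{D-k}{h+i}$ and
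$$
\qb{k-h}{j}\prod_{\ell=0}^{h-1}(q^{2k}-q^{2\ell})=q^{h(h+j-1)}\qb{k}{j}\prod_{\ell=0}^{h-1}(q^{2(k-j-\ell)}-1).
$$

\section{The $\H$-module $\C^{\L_k(\Omega)}$ and its decomposition}\label{s:H}

The space $\C^{\L_k(\Omega)}$ is the $q^{D-2k}$-eigenspace of $K_1K_2$, so it is an $\H$-module. Let $\widetilde\T(x_0)$ be the image of $\H$ in $\End(\C^{\L_k(\Omega)})$.

For a triple $(h,i,j)$ in Theorem \ref{thm:Wdec}, put $m=D-k-h-2i$ and $n=k-h-2j$. Let $V_{hij}$ be the $q^{D-2k}$-eigenspace of $K_1K_2$ in $(L_m\otimes L_n)^{q^{-h}}$. It has the basis
$$
w_r=v_{r-h-i}\otimes v_{k-j-r}\qquad(r_0\le r\le r_1),
$$
where
\begin{equation}\label{r}
r_0=h+\max\{i,j\},\qquad r_1=\min\{D-k-i,\,k-j\}.
\end{equation}
Let $\P(k)$ be the set of $(h,i,j)\in\N^3$ with $r_0\le r_1$. This inequality already implies $m,n\ge0$, so $\P(k)$ indexes the nonzero spaces $V_{hij}$. All triples below belong to $\P(k)$.

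\begin{lem}\label{lem:V}
The $\H$-module $V_{hij}$ has the following properties.
\begin{enumerate}
\item $Aw_r=q^{k-2r}w_r$. The element $\beta$ acts as $q^{2k-D-2h}$, and $\gamma$ acts as a scalar.
\item No proper nonzero subspace is invariant under both $A$ and $B$.
\item The largest eigenvalue of $B$ is $q^{m+n+1}+q^{-m-n-1}$, where $m+n=D-2(h+i+j)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By \eqref{images}, the elements $A,B,\beta,\gamma$ act as $q^{-h}\natural(A)$, $\natural(B)$, $q^{-2h}\natural(\beta)$, $q^{-h}\natural(\gamma)$. Now use Theorem \ref{thm:natural}.

(ii): By (i), an $A$-invariant subspace is spanned by some of the $w_r$. The off-diagonal part of $\Delta(\Lambda)$ is $\kappa^2(E\otimes F+K^{-1}F\otimes EK)$. So $Bw_r$ involves each of $w_{r\pm1}$ with a nonzero coefficient whenever that index is in range.

(iii): By its $K$-eigenvalues, $L_m\otimes L_n$ is under $\Delta$ a direct sum of $L_{m+n}$ and modules $L_p$ with $p<m+n$. Every eigenvalue of $\Delta(K)$ occurs in $L_{m+n}$, and $q^{p+1}+q^{-p-1}$ increases with $p$.
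\end{proof}

Call a linear bijection between $\H$-modules an \emph{$AB$-isomorphism} if it intertwines $A$ and $B$.

\begin{lem}\label{lem:compare}
Let $V=V_{hij}$ and $V'=V_{h'i'j'}$.
\begin{enumerate}
\item If $V$ and $V'$ are $AB$-isomorphic, then they have the same $r_0$, $r_1$ and $h+i+j$. The converse holds when $\dim V=1$.
\item If $\dim V\ge2$ or $h=h'$, then every $AB$-isomorphism $V\to V'$ is an $\H$-isomorphism.
\item If $D=2k$, then $V_{hij}$ and $V_{hji}$ are isomorphic $\H$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By Lemma \ref{lem:V}, these three numbers carry the same information as the spectrum of $A$ and the largest eigenvalue of $B$.

(ii): Identify $V$ with $V'$, and let $C',\beta'$ denote the actions on $V'$. As $\gamma$ is scalar on both modules, the third equation of \eqref{abc} shows that $C-C'$ is a scalar $c$. The second equation then gives
$$
\beta-\beta'=cA.
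$$
If $\dim V\ge2$, the left side is scalar and $A$ is not. If $h=h'$, the left side is zero and $A$ is invertible. In both cases $c=0$.

(iii): The automorphism $\omega$ of $\U$ that exchanges $E$ with $F$ and $K$ with $K^{-1}$ fixes $\Lambda$. Twisting $L_n$ by $\omega$ preserves its $K$-eigenvalues, hence its isomorphism class. So there is a linear bijection $L_m\otimes L_n\to L_n\otimes L_m$ that carries the action of $X\otimes Y$ to that of $\omega(Y)\otimes\omega(X)$. It carries $\Delta(X)$ to $\Delta(\omega(X))$, as one sees for $X=E,F,K$. Hence it intertwines $\Delta(\Lambda)$ and matches the fixed spaces of $\Delta(K)$, which for $D=2k$ are $V_{hij}$ and $V_{hji}$. It also carries $1\otimes K^{-1}$ to $K\otimes1$, and these two agree on the fixed space. We have an $AB$-isomorphism, and (ii) applies.
\end{proof}

\begin{thm}\label{thm:H}
For $0\le k\le D$, the decomposition of $\C^{\L_k(\Omega)}$ into irreducible $\H$-modules is
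\begin{equation}\label{dec}
\C^{\L_k(\Omega)}\cong\bigoplus_{(h,i,j)\in\P(k)}m_{hij}(k)\cdot V_{hij}.
\end{equation}
\begin{enumerate}
\item If $D\ne2k$, the modules $V_{hij}$ are pairwise non-isomorphic, and
$$
\widetilde\T(x_0)\cong\bigoplus_{(h,i,j)\in\P(k)}\End(\C^{r_1-r_0+1}).
$$
\item If $D=2k$, the $V_{hij}$ with $i\le j$ represent each isomorphism class once. The multiplicity is $2m_{hij}(k)$ for $i<j$ and $m_{hii}(k)$ for $i=j$, and
$$
\widetilde\T(x_0)\cong\bigoplus_{h,j\in\N,\ h+2j\le k}(j+1)\cdot\End(\C^{k-h-2j+1}).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:Wdec} gives \eqref{dec}, and Lemma \ref{lem:V}(ii) gives irreducibility. Suppose that $V_{hij}\cong V_{h'i'j'}$. The action of $\beta$ gives $h=h'$, and then Lemma \ref{lem:compare}(i) gives $\{i,j\}=\{i',j'\}$. If $i\ne j$ and $D\ne2k$, the least of the four numbers $D-k-i$, $k-j$, $D-k-j$, $k-i$ occurs only once. In that case $V_{hij}$ and $V_{hji}$ have different $r_1$ and are not isomorphic. If $D=2k$, they are isomorphic by Lemma \ref{lem:compare}(iii), and visibly $m_{hij}(k)=m_{hji}(k)$. By the density theorem, $\widetilde\T(x_0)$ has one full matrix block for each isomorphism class.
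\end{proof}

\section{The Terwilliger algebra of a Grassmann graph}\label{s:T}

Let $1\le k\le D-1$. The Grassmann graph $J_q(D,k)$ has vertex set $\L_k(\Omega)$, with $x$ adjacent to $x'$ when $x\cap x'\lessdot x$. The distance from $x_0$ to $x$ is $k-\dim(x\cap x_0)$. The Terwilliger algebra $\T(x_0)$ is generated by the adjacency operator $\mathbf A$ and the coordinate projections onto the spheres around $x_0$. These projections may be replaced by any diagonal operator that takes distinct constant values on the spheres, such as the dual adjacency operator used in \cite{Huang}.

\begin{thm}\label{thm:T}
The algebra $\T(x_0)$ is the subalgebra of $\widetilde\T(x_0)$ generated by the actions of $A$ and $B$. The summands $V_{hij}$ in \eqref{dec} are irreducible $\T(x_0)$-modules. Two of them are isomorphic over $\T(x_0)$ if and only if one of the following holds:
\begin{enumerate}
\item They are isomorphic over $\H$.
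\item Both have dimension one, and they have the same $r_0$ and the same $h+i+j$.
\end{enumerate}
\end{thm}
\begin{proof}
The operator $A=K_2^{-1}$ equals $q^{k-2r}$ on the sphere of radius $r$. By Theorem \ref{thm:W}(ii), $B$ acts as the Casimir element of $\C^{\L(\Omega)}(q^k)$. On $\C^{\L_k(\Omega)}$ we have $\sL\sR=\mathbf A+|\L_1(\F^{D-k})|$, and so
$$
B=\kappa^2q^{1-D}\mathbf A+q^{D-2k+1}+q^{2k-D+1}-\kappa q^{-D}.
$$
This proves the first assertion. The others follow from Lemmas \ref{lem:V}(ii) and \ref{lem:compare}(i), (ii).
\end{proof}

It remains to list the classes and to count. Exchanging $i$ and $j$ is a bijection $\P(k)\to\P(D-k)$ that preserves $r_0$, $r_1$ and $h+i+j$. We may therefore assume that $\delta:=D-2k\ge0$. Replace $(i,j)$ by $p=\min\{i,j\}$ and $e=i-j$, and let
$$
f(e)=\max\{-e,\,0,\,e-\delta\}
$$
be the distance from $e$ to the interval $[0,\delta]$. By \eqref{r},
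\begin{equation}\label{pe}
r_0=h+p+|e|,\qquad r_1=k-p-f(e),\qquad h+i+j=r_0+p.
\end{equation}

\begin{thm}\label{thm:Tdec}
Let $1\le k\le D/2$.
\begin{enumerate}
\item If $k<D/2$, then isomorphism over $\T(x_0)$ partitions $\P(k)$ into the sets
\begin{equation}\label{classa}
\{(k-2p-e,\ p+e,\ p)\mid 0\le e\le\min\{\delta,k-2p\}\}
\end{equation}
for $0\le p\le k/2$, the pairs
\begin{equation}\label{classb}
\{(k-2p-2c,\ p,\ p+c),\ \ (k-\delta-2p-2c,\ p+c+\delta,\ p)\}
\end{equation}
for $p\ge0$, $c\ge1$, $2(p+c)\le3k-D$, and singletons. The multiplicity of a class in $\C^{\L_k(\Omega)}$ is the sum of $m_{hij}(k)$ over its members. Moreover
$$
\T(x_0)\cong(\floor{k/2}+1)\cdot\C\ \oplus\ \bigoplus\End(\C^{r_1-r_0+1}),
$$
where the sum runs over $\P(k)$ with the sets \eqref{classa} and the second member of each pair \eqref{classb} removed.
\item If $k=D/2$, then $\T(x_0)=\widetilde\T(x_0)$, so Theorem \ref{thm:H}(ii) describes $\T(x_0)$ and its modules.
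\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{pe}, condition (ii) of Theorem \ref{thm:T} groups the triples with $r_0=r_1$ according to $p$ and $c=f(e)$. Within a group, $e$ determines $h=k-2p-c-|e|$, which must be nonnegative. If $c=0$, then $0\le e\le\delta$, and we get \eqref{classa}. If $c\ge1$, then $e=-c$ or $e=\delta+c$. Both values occur exactly when $2(p+c)\le k-\delta=3k-D$, and we get \eqref{classb}.

For $\delta>0$ there are no other isomorphisms, by Theorem \ref{thm:H}(i). For $\delta=0$ the sets \eqref{classa} are singletons and the pairs \eqref{classb} have the form $\{(h,i,j),(h,j,i)\}$, so the classes are the same as over $\H$. The density theorem completes the proof.
\end{proof}

Define integers $\sigma(n)$ by $\sum_n\sigma(n)X^n=(1-X)^{-5}(1-X^2)^{-1}$, with $\sigma(n)=0$ for $n<0$. Multiplying by $1+X$ gives $\sigma(n)+\sigma(n-1)=\binom{n+5}{5}$ for $n\ge-1$. In the same range,
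$$
\sigma(n)=\frac12\binom{n+5}{5}+\frac14\binom{n+5}{4}-\frac18\binom{n+5}{3}+\frac1{16}\binom{n+5}{2}-\frac1{16}\floor{\frac{n+5}{2}},
$$
because the right side vanishes at $n=-1$ and satisfies the same recurrence by Pascal's rule. The dimension formulas of \cite[Sections 15 and 16]{Huang} can be written as follows.

\begin{thm}\label{thm:dim}
Put $u=\max\{3k-D,0\}$.
\begin{enumerate}
\item If $0\le k<D/2$, then $\dim\widetilde\T(x_0)=\binom{k+4}{5}+\sigma(k)-\sigma(3k-D-1)$.
\item If $k=D/2$, then $\dim\widetilde\T(x_0)=\sigma(k)$.
\item If $1\le k<D/2$, then
$$
\dim\widetilde\T(x_0)-\dim\T(x_0)=\floor{\frac{(k+1)^2}{4}}-\floor{\frac{(u+1)^2}{4}}+\binom{\floor{u/2}+1}{2}.
$$
\end{enumerate}
\end{thm}
\begin{proof}
(i), (ii): Put $d=r_1-r_0$. By \eqref{pe}, the triples in $\P(k)$ correspond to the solutions $(h,p,d,e)\in\N^3\times\Z$ of
$$
h+2p+d+|e|+f(e)=k.
$$
By Theorem \ref{thm:H} we must sum $(d+1)^2$ over these solutions, keeping only $e\le0$ when $\delta=0$. The variables $h,p,d$ contribute the generating function
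$$
\frac1{1-X}\cdot\frac1{1-X^2}\cdot\frac{1+X}{(1-X)^3}=\frac1{(1-X)^5}.
$$
For $\delta=0$ the variable $e$ contributes $1/(1-X^2)$. For $\delta>0$ the ranges $e<0$, $0\le e\le\delta$ and $e>\delta$ contribute
$$
\frac{X^2}{1-X^2}+\frac{1-X^{\delta+1}}{1-X}+\frac{X^{\delta+2}}{1-X^2}=\frac{1+X+X^2-X^{\delta+1}}{1-X^2}.
$$
Take the coefficient of $X^k$ in the product and use $\sigma(k-1)+\sigma(k-2)=\binom{k+4}{5}$.

(iii): The classes \eqref{classa} and \eqref{classb} consist of one-dimensional modules, so each lowers the dimension by its size minus one. There are $\binom{\floor{u/2}+1}{2}$ pairs \eqref{classb}. The sets \eqref{classa} account for
\[
\sum_{0\le p\le k/2}\min\{\delta,k-2p\}=\sum_{0\le p\le k/2}(k-2p)-\sum_{0\le p\le u/2}(u-2p),
\]
and the last two sums are $\floor{(k+1)^2/4}$ and $\floor{(u+1)^2/4}$.
\end{proof}

\appendix
\section{The homomorphism $\natural$}

We verify Theorem \ref{thm:natural}. The calculation is a condensed form of the one in \cite[Section 5]{Huang} at $I=1$. Here subscripts indicate tensor factors, and $A,B,C,\alpha,\beta,\gamma$ stand for their proposed images. Put
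$$
X=\kappa^2E_1F_2,\qquad Y=\kappa^2K_1^{-1}F_1E_2K_2,\qquad Z_\nu=\kappa^2E_\nu F_\nu=\Lambda_\nu-q^{-1}K_\nu-qK_\nu^{-1}.
$$
Then $B=X+Y+G$ and $C=\beta A^{-1}-qXA$, where
$$
G=Z_1K_2+K_1^{-1}Z_2+q^{-1}\beta^{-1}+q\beta=\gamma A^{-1}-(q+q^{-1})\beta A^{-2}.
$$
The elements $\alpha,\beta,\gamma$ commute with one another and with $A,X,Y$, hence with $B$ and $C$. From $AX=q^2XA$ and $AY=q^{-2}YA$ we get
$$
[C,A]_q=\kappa\beta,\qquad [A,B]_q=(q^3-q^{-1})XA+\kappa AG=\kappa\bigl(\gamma-(q+q^{-1})C\bigr).
$$
The same two rules give
$$
[X,XA]_q=[Y,A^{-1}]_q=0,\qquad [X,\beta A^{-1}]_q=q[G,XA]_q=(q-q^{-3})\beta XA^{-1}.
$$
Therefore $[B,C]_q=\kappa K_1^{-1}G+XAY-q^2YXA$. With $Z_\nu'=\kappa^2F_\nu E_\nu=Z_\nu-\kappa(K_\nu-K_\nu^{-1})$, we have $XAY=K_1^{-1}Z_1Z_2'$ and $q^2YXA=K_1^{-1}Z_1'Z_2$. Hence
$$
[B,C]_q=\kappa K_1^{-1}\bigl(Z_1K_2^{-1}+K_1Z_2+q^{-1}\beta^{-1}+q\beta\bigr)=\kappa\bigl(\alpha-(q+q^{-1})A\bigr).
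$$
All three equations \eqref{abc} hold, which proves Theorem \ref{thm:natural}.

\end{document}
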